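# UNIVERSAL SIMPLE CURRENT VERTEX OPERATORS FOR ALL AFFINE LIE ALGEBRAS, AND THEIR FIXED POINTS

Claude

*Autonomous unpublished manuscript*

> **Abstract.** For every affine Kac–Moody algebra $\mathfrak g$, including the non-simply laced and the twisted ones, we construct a string with momenta on the weight lattice of $\mathfrak g$ whose physical states contain all integrable highest weight modules at all positive levels. The full symmetry group of the Dynkin diagram is represented linearly on this string by Lorentz transformations. For simple currents these operators restrict to the twining maps, with no phase left over at fixed points. We also decompose the space of physical states completely, and obtain an infinite product for the trace of each diagram symmetry on the multiplicity space of each fixed point.

## 1 Simple currents

The simple currents of a WZW theory are its invertible primary fields. Apart from one at $E_8$ level two, which will not concern us, they correspond to symmetries $\omega$ of the Dynkin diagram of the underlying affine Lie algebra $\mathfrak g$. Such a symmetry acts on the integrable highest weight modules by the twining maps [2]

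$$\tau_\omega:\ \mathcal H_\Lambda\to\mathcal H_{\omega\Lambda},\qquad \tau_\omega v_\Lambda=v_{\omega\Lambda},\qquad \tau_\omega\,x=\omega(x)\,\tau_\omega\quad(x\in\mathfrak g).\tag{1.1}$$

These maps, like their vertex operator algebra counterparts [4, 5], are defined on modules that are given in advance.

Fuchs [1] found a concrete realization which does not depend on the level. The covariant vertex operator construction [6, 7, 8] embeds all the $\mathcal H_\Lambda$ into one string Fock space, and he showed that a single Lorentz transformation of that space restricts to all the maps (1.1) of a given simple current. His result has three limitations. It needs $\mathfrak g$ to be simply laced. It leaves open the phase at fixed points $\omega\Lambda=\Lambda$, a problem with which [1] closes. And it describes one copy of $\mathcal H_\Lambda$, whereas the string in general contains infinitely many.

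Here we remove all three. For arbitrary affine $\mathfrak g$ we construct a positive definite space $\mathcal T$ of physical string states, with a unitary representation $\omega\mapsto U_\omega$ of the whole group of diagram symmetries. For simple currents we obtain $U_\omega|_{\mathcal H_\Lambda}=\tau_\omega$ exactly, fixed points included. For other symmetries a sign can be unavoidable, and we compute it. We then show that

$$\mathcal T=\bigoplus_\Lambda\mathcal H_\Lambda\otimes\mathcal M_\Lambda ,\tag{1.2}$$

and find the character of the stabilizer of $\Lambda$ on the graded multiplicity space $\mathcal M_\Lambda$ as an infinite product. Thus what a simple current carries at a fixed point is in general not a phase but a non-scalar operator on $\mathcal M_\Lambda$.

Several ingredients have precedents. Our fields are twisted vertex operators in the sense of [9]. Level one constructions for non-simply laced algebras are given in [10, 11], and twisted vertex representations for general simply laced Cartan matrices in [12]. The transverse subspace goes back to Goddard and Thorn [13], and its equivariant use to Borcherds [14]. For simply laced $\mathfrak g$, the covariant construction at fixed level amounts to restricting level one modules to a winding subalgebra [8, 15]. For such $\mathfrak g$ and $\omega=1$, our product formula is therefore that of Frenkel [16] and of Kac and Wakimoto [17], who also consider twisted algebras. What we add is the level-independent realization in all types, the group law and phases, and the product formula for all types and all $\omega$.

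Section 2 recalls twining characters. Sections 3 and 4 construct the string and the operators $U_\omega$, and section 5 counts the physical states. The main results are stated and proved in sections 6 and 7.

## 2 Affine Lie algebras

Let $\mathfrak g$ be the Kac–Moody algebra of an affine Cartan matrix $(A^{ij})$, with $i,j\in I=\{0,\dots,r\}$. For standard facts we refer to [18]. We identify the real Cartan subalgebra with the real weight space $V$ by the invariant form, which has signature $(r+1,1)$. We give the longest simple roots norm 2, so that

$$\alpha_i\cdot\alpha_i=2/d_i,\qquad \alpha_i^\vee=d_i\alpha_i,\qquad A^{ij}=\alpha_i^\vee\cdot\alpha_j .$$

The $d_i$ all lie in $\{1,2,4\}$ or all in $\{1,3\}$, so of any two of them one divides the other. Put

$$d=\max_i d_i,\qquad d_{ij}=\min(d_i,d_j),\qquad b_{ij}=d_{ij}\,\alpha_i\cdot\alpha_j .\tag{2.1}$$

The matrix $(b_{ij})$ is symmetric. Each $b_{ij}$ equals $A^{ij}$ or $A^{ji}$, so it is an integer, and it is non-positive for $i\ne j$.

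Let $Q$ be the root lattice, $\delta$ the null root and $W$ the Weyl group. Define $\rho$ by $\rho\cdot\alpha_i^\vee=1$ and $\rho\cdot\rho=0$. The momenta of the string will range over

$$P=\{\lambda\in V\mid \lambda\cdot\alpha_i^\vee\in\mathbb Z\ \text{for all }i,\ \ \lambda\cdot\delta>0\},$$

whose dominant elements form the subset $P_+$. The level of $\lambda$ is a fixed positive multiple of $\lambda\cdot\delta$. Shifting $\Lambda\in P_+$ along $\delta$ changes $\mathcal H_\Lambda$ only by a constant in the action of the derivation.

Let $\Gamma$ be the group of permutations of $I$ that preserve the Cartan matrix. It acts on $V$ by the Lorentz transformations

$$\omega\alpha_i=\alpha_{\omega i},\qquad \omega\rho=\rho ,\tag{2.2}$$

which fix $\delta$. It acts on $\mathfrak g$ by (2.2) together with $e_i\mapsto e_{\omega i}$ and $f_i\mapsto f_{\omega i}$. No other isometry of $V$ permutes the simple roots in this way, so (2.2) agrees with the matrix used in [1]. For untwisted $\mathfrak g$, we write $\Gamma_{\rm sc}\subseteq\Gamma$ for the group of simple currents.

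Fix $\omega\in\Gamma$. The sums $\beta_O=\sum_{i\in O}\alpha_i$ over the $\omega$-orbits $O\subseteq I$ form a basis of the fixed lattice $Q^\omega$. We need two results of [2, 3].

First, the centralizer $W^\omega$ of $\omega$ in $W$ is a Coxeter group. It has one generator $w_O$ for each orbit whose subdiagram is a disjoint union of copies of $A_1$ (put $\kappa_O=1$) or of $A_2$ (put $\kappa_O=2$). On fixed weights,

$$w_O\lambda=\lambda-\kappa_O\,(\lambda\cdot\alpha_i^\vee)\,\beta_O\qquad(i\in O).\tag{2.3}$$

See [3, eq. (1), Prop. 3.3, Cor. 3.4]. Let $\epsilon$ be the sign character of $W^\omega$.

Second, for fixed $\Lambda\in P_+$ consider the twining character $\chi^\omega_\Lambda=\sum_{\omega\lambda=\lambda}\operatorname{tr}(\tau_\omega|(\mathcal H_\Lambda)_\lambda)\,e^\lambda$. By [3, Thm. 3.1] and the Weyl–Kac formula,

$$\Delta_\omega\,\chi^\omega_\Lambda=\sum_{w\in W^\omega}\epsilon(w)\,e^{w(\Lambda+\rho)-\rho},\qquad \Delta_\omega=\sum_{w\in W^\omega}\epsilon(w)\,e^{w\rho-\rho},\tag{2.4}$$

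and $1/\Delta_\omega$ is the twining character of the enveloping algebra of $\mathfrak n_-$.

That algebra is equivariantly isomorphic to the symmetric algebra $S(\mathfrak n_-)$. Let $x\in V$ be $\omega$-fixed with all $x\cdot\alpha_i>0$, and let $q^x$ multiply the root space $\mathfrak g_{-\alpha}$ by $q^{x\cdot\alpha}$. The substitution $e^{-\alpha}\mapsto q^{x\cdot\alpha}$ then gives

$$D_\omega(x):=\det(1-\omega q^x\,|\,\mathfrak n_-)=\sum_{w\in W^\omega}\epsilon(w)\,q^{x\cdot(\rho-w\rho)} .\tag{2.5}$$

For $\omega=1$ this is $\prod_{\alpha>0}(1-q^{x\cdot\alpha})^{\operatorname{mult}\alpha}$. In general it is the analogous product for the orbit Lie algebra of $\omega$.

## 3 Covariant vertex operators

A step along $\alpha_i$ changes $\lambda\cdot\lambda/2$ by a multiple of $1/d_i$, while ordinary oscillators change $L_0$ by integers. We therefore add fractional modes along the short simple roots. For $n\in\frac1d\mathbb Z$ set

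$$V_n=V\quad(n\in\mathbb Z),\qquad V_n=\operatorname{span}\{\alpha_i\mid nd_i\in\mathbb Z\}\quad(n\notin\mathbb Z).$$

In the second case the longest simple roots are missing, so $V_n$ is Euclidean. Note that $V_n=V_{-n}=V_{n+1}$. The oscillators $x(n)$, linear in $x\in V_n$, obey

$$[x(m),y(n)]=m\,(x\cdot y)\,\delta_{m+n,0}.\tag{3.1}$$

The shifts of momentum, with their cocycle factors, generate the algebra $\mathfrak C$ with invertible generators $u_i$ and relations

$$u_iu_j=(-1)^{b_{ij}}u_ju_i .\tag{3.2}$$

It has the basis $u^\beta=u_0^{n_0}\cdots u_r^{n_r}$, where $\beta=\sum n_i\alpha_i\in Q$.

Every $\lambda\in P$ has a unique expansion $\lambda=t\rho+\sum_ic_i(\lambda)\,\alpha_i$. Let $P_0\subset P$ be the subset on which $0\le c_i<1$ for all $i$. It is a set of representatives for $P/Q$, and it is stable under $\Gamma$. This stability is what will give an exact group law.

With $\mathcal S$ the polynomial algebra in the creation operators $x(-n)$, $n>0$, our Fock space is

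$$\mathcal F=\mathcal S\otimes\mathfrak C\otimes\mathbb C[P_0]=\bigoplus_{\lambda\in P}\mathcal F_\lambda .\tag{3.3}$$

For $\lambda=\lambda_0+\beta$ with $\lambda_0\in P_0$ and $\beta\in Q$, the ground state is $|\lambda\rangle=1\otimes u^\beta\otimes\lambda_0$, and $\mathcal F_\lambda=\mathcal S|\lambda\rangle$. The $u_i$ act by left multiplication on $\mathfrak C$, and $x(0)$ acts on $\mathcal F_\lambda$ as $x\cdot\lambda$. A hermitian form is fixed by taking the ground states orthonormal and $x(n)^\dagger=x(-n)$. Then $u_i^\dagger=u_i^{-1}$.

The Virasoro operators of these free bosons are

$$L_m=\frac12\sum_{n\in\frac1d\mathbb Z}\sum_a:\!x_a(n)\,x^a(m-n)\!:+\,h_0\,\delta_{m,0},\qquad h_0=\frac14\sum_{0<n<1}n(1-n)\dim V_n ,$$

where $\{x_a\}$ and $\{x^a\}$ are dual bases of $V_n$. They satisfy $[L_m,x(n)]=-n\,x(m+n)$. A vector of $\mathcal F_\lambda$ has $L_0=1$ exactly when its oscillator number is

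$$N(\lambda)=1-h_0-\tfrac12\lambda\cdot\lambda .\tag{3.4}$$

We call $\lambda$ *tachyonic* if $N(\lambda)=0$. Each line $\lambda+\mathbb R\delta$ contains exactly one tachyonic weight. For simply laced $\mathfrak g$ we have $d=1$ and $h_0=0$, and we recover the string of [1, 8] at positive level, with real $\delta$-components.

Now define

$$Y_i^\pm(z)=\exp\Big(\pm\sum_n\frac{\alpha_i(-n)}n z^n\Big)\exp\Big(\mp\sum_n\frac{\alpha_i(n)}n z^{-n}\Big)\,u_i^{\pm1}\,z^{\pm\alpha_i(0)+1/d_i},\tag{3.5}$$

where $n$ runs over the positive elements of $\frac1{d_i}\mathbb Z$. These are Laurent series in $z^{1/d_i}$. Let $e_i$ and $f_i$ be the constant terms of $Y_i^+$ and $Y_i^-$. Since $Y_i^+(z)^\dagger=Y_i^-(1/\bar z)$, we have $e_i^\dagger=f_i$. We claim:

> The operators $e_i$, $f_i$ and $x(0)$ define an integrable representation of $\mathfrak g$ on $\mathcal F$. It commutes with all $L_m$ and all $\delta(m)$.

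The relations involving $x(0)$ are clear. Commutation with $\delta(m)$ follows from $\delta\cdot\alpha_i=0$.

Next fix $i$, and put $\zeta=z^{1/d_i}$ and $a(k)=\alpha_i^\vee(k/d_i)$ for $k\in\mathbb Z$. Then $[a(k),a(l)]=2k\,\delta_{k+l,0}$, and

$$\zeta^{-1}Y_i^\pm=\exp\Big(\pm\sum_{k>0}\frac{a(-k)}k\zeta^k\Big)\exp\Big(\mp\sum_{k>0}\frac{a(k)}k\zeta^{-k}\Big)u_i^{\pm1}\zeta^{\pm a(0)} .$$

These are the Frenkel–Kac–Segal currents of $A_1^{(1)}$ at level one [19], in the variable $\zeta$. Their residues $e_i,f_i$ therefore satisfy $[e_i,f_i]=a(0)=\alpha_i^\vee(0)$. They also commute with the operators $L^{(i)}_k=\frac14\sum_l:\!a(l)a(k-l)\!:$, for which the currents are primary of weight one.

The difference $L_m-d_i^{-1}L^{(i)}_{md_i}$ contains only modes that commute with all $a(k)$ and with $u_i$. Hence $[L_m,e_i]=[L_m,f_i]=0$.

For $i\ne j$, the modes of $\alpha_i$ and $\alpha_j$ contract only for $n\in\frac1{d_{ij}}\mathbb Z$. The contraction is

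$$\exp\Big(\alpha_i\cdot\alpha_j\sum_{k>0}\frac{d_{ij}}k\,(w/z)^{k/d_{ij}}\Big)=\big(1-(w/z)^{1/d_{ij}}\big)^{-b_{ij}} .$$

Moving $z^{\alpha_i(0)}$ past $u_j^{-1}$ supplies a further factor $z^{-b_{ij}/d_{ij}}$. Thus

$$Y_i^+(z)Y_j^-(w)=\big(z^{1/d_{ij}}-w^{1/d_{ij}}\big)^{-b_{ij}}\,u_iu_j^{-1}\,R(z,w),$$

where $R$ is the normal ordered product with the $u$'s omitted. The prefactor is a polynomial in the fractional powers of $z$ and $w$. Reversing the order of the two fields multiplies it by $(-1)^{b_{ij}}$, and (3.2) cancels this sign. So $[e_i,f_j]=0$.

On $\mathcal F_{\lambda+k\alpha_i}$ we have $L_0\ge\frac12(\lambda+k\alpha_i)^2$, which tends to infinity with $|k|$. Since $e_i$ and $f_i$ commute with $L_0$, they are locally nilpotent. So $\mathcal F$ is a direct sum of finite-dimensional modules for the $i$-th $\mathfrak{sl}(2)$.

By the relations already proved, $X=(\operatorname{ad}f_i)^{1-A^{ij}}f_j$ commutes with $e_i$ and has the negative weight $A^{ij}-2$. Each matrix block of $X$ between two irreducible summands is then annihilated by $e_i$ and has negative weight in a finite-dimensional $\mathfrak{sl}(2)$-module. So it vanishes, and $X=0$. The same argument applies with $e$ and $f$ exchanged. These are the Serre relations, which complete a presentation of $\mathfrak g$ [18, Thm. 9.11]. The claim follows.

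## 4 Lorentz transformations and cocycle factors

Since $d_{\omega i}=d_i$, each $\omega\in\Gamma$ preserves every $V_n$ and the matrix $(b_{ij})$. So $\Gamma$ acts on $\mathcal S$ by $x(-n)\mapsto(\omega x)(-n)$, on $\mathfrak C$ by $u_i\mapsto u_{\omega i}$, and on $P_0$ by permutations. Let $U_\omega$ be the tensor product of these three actions on (3.3). By construction $U_\omega U_{\omega'}=U_{\omega\omega'}$, the hermitian form is preserved, and

$$U_\omega\,x(n)\,U_\omega^{-1}=(\omega x)(n),\qquad U_\omega u_iU_\omega^{-1}=u_{\omega i},\qquad U_\omega|\lambda\rangle=\pm|\omega\lambda\rangle .\tag{4.1}$$

Hence $U_\omega$ commutes with $L_m$ and $\delta(m)$, and conjugates $Y_i^\pm$ into $Y_{\omega i}^\pm$. Therefore

$$U_\omega\,x=\omega(x)\,U_\omega\qquad\text{for all }x\in\mathfrak g .\tag{4.2}$$

For $\omega\lambda=\lambda$, write $U_\omega|\lambda\rangle=s_\omega(\lambda)|\lambda\rangle$. To find this sign, define $\eta_\omega$ on $Q^\omega$ by $\omega(u^\beta)=\eta_\omega(\beta)u^\beta$. It is a character, because $u^\beta u^{\beta'}=\pm u^{\beta+\beta'}$.

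Let $O\ni i$ be an orbit of length $k$. Applying $\omega$ to $u_iu_{\omega i}\cdots u_{\omega^{k-1}i}$ moves the first factor to the end, so

$$\eta_\omega(\beta_O)=\prod_{j=1}^{k-1}(-1)^{b_{i,\omega^ji}} .$$

The factors with indices $j$ and $k-j$ are equal. Hence $\eta_\omega(\beta_O)=-1$ exactly when $k$ is even and $b_{i,\omega^{k/2}i}$ is odd. We call such an orbit *flipped*: a power of $\omega$ reverses a simple edge inside it.

If $\lambda=\lambda_0+\beta$ is fixed, then so are $\lambda_0$ and $\beta=\sum_i\lfloor c_i(\lambda)\rfloor\alpha_i$. Writing $c_O$ for the common value of $c_i$ on $O$, we obtain

$$s_\omega(\lambda)=\prod_{O\ \rm flipped}(-1)^{\lfloor c_O(\lambda)\rfloor},\qquad s_\omega(\lambda+\beta')=\eta_\omega(\beta')\,s_\omega(\lambda)\quad(\beta'\in Q^\omega).\tag{4.3}$$

An orbit with $\kappa_O=1$ is not flipped, so $\eta_\omega(\kappa_O\beta_O)=1$ for every generator $w_O$. By (2.3) and induction on the length of $w$,

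$$\eta_\omega(\rho-w\rho)=1\qquad\text{for all }w\in W^\omega .\tag{4.4}$$

Flipped orbits are rare among the simple currents. The rotations of $A_r^{(1)}$ exchange adjacent nodes only for $r=1$, where $b_{01}$ is even. The currents of $B_r$ and $E_7$, the vector currents of $D_r$, and all currents of $C_r$ and $D_r$ with $r$ even have no edge inside an orbit. Those of $E_6$ have odd order. What remains are the generators of the cyclic group $\Gamma_{\rm sc}$ for

$$C^{(1)}_{2k+1}\quad(k\ge1)\qquad\text{and}\qquad D^{(1)}_{2k+1}\quad(k\ge2).\tag{4.5}$$

Each of these has exactly one flipped orbit, namely the two ends of the middle edge.

## 5 Physical states

The physical states and the transverse states of momentum $\lambda$ are

$$\mathcal P_\lambda=\{v\in\mathcal F_\lambda\mid L_0v=v,\ L_nv=0\ \text{for }n>0\},\qquad \mathcal T_\lambda=\{v\in\mathcal P_\lambda\mid\delta(n)v=0\ \text{for }n>0\}.$$

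Their direct sums $\mathcal P$ and $\mathcal T$ are stable under $\mathfrak g$ and $\Gamma$.

Put $\bar V_n=V_n$ for $n\notin\mathbb Z$, and $\bar V_n=\delta^\perp/\mathbb R\delta$ for $n\in\mathbb Z$. Set

$$Z_\omega=\prod_{n\in\frac1d\mathbb Z,\ n>0}\det(1-q^n\omega\,|\,\bar V_n)^{-1}.\tag{5.1}$$

We write $[q^n]$ for the coefficient of $q^n$ in a series. We will show:

> The form on $\mathcal T$ is positive definite. For $\omega\lambda=\lambda$,
> $$\operatorname{tr}(U_\omega|\mathcal T_\lambda)=s_\omega(\lambda)\,[q^{N(\lambda)}]\,Z_\omega .\tag{5.2}$$
> The same formula holds for $\mathcal P_\lambda$, with $Z_\omega$ replaced by $Z_\omega/\prod_{m\ge1}(1-q^m)$.

Let $\ell=\delta\cdot\lambda>0$. The plane spanned by $\delta$ and $\lambda$ is Lorentzian. Let $\delta'$ be the null vector in it with $\delta\cdot\delta'=1$. Its orthogonal complement $V^\perp$ is Euclidean and isomorphic to $\delta^\perp/\mathbb R\delta$.

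Let $\mathcal S^\perp$ be the positive definite Fock space generated from $|\lambda\rangle$ by the integer modes of $V^\perp$ and all fractional modes. With $t_n=\delta(-n)$ and $t'_n=\delta'(-n)$, we have $\mathcal F_\lambda=\mathcal S^\perp\otimes\mathbb C[t,t']$. For $n>0$,

$$L_n=L_n^\perp+\sum_{k\in\mathbb Z}\delta(n-k)\,\delta'(k),\qquad \delta'(n)=n\frac{\partial}{\partial t_n},\qquad\delta(n)=n\frac{\partial}{\partial t'_n},$$

where $L_n^\perp$ acts on $\mathcal S^\perp$. Give each $t_n$ charge $1$ and each $t'_n$ charge $-1$. The only term of $L_n$ that lowers the charge is the one with $k=n$, which is $\ell n\,\partial/\partial t_n$.

Let $\pi$ be the map onto $\mathcal R=\mathcal S^\perp\otimes\mathbb C[t']$ that sets all $t_n$ to zero. For a partition $\mu=(\mu_1,\dots,\mu_k)$ put $L_\mu=L_{\mu_1}\cdots L_{\mu_k}$, and consider

$$\Phi:\ \mathcal F_\lambda\to\bigoplus_\mu\mathcal R,\qquad v\mapsto(\pi L_\mu v)_\mu .$$

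On the summand $\mu$, shift the charge by $k$ and the oscillator number by $|\mu|$. Then $\Phi$ preserves the oscillator number and does not lower the charge. Its charge-preserving part sends $v$ to nonzero multiples of its Taylor coefficients in $t$, and so is bijective. The spaces of fixed oscillator number are finite-dimensional, so by triangularity $\Phi$ is bijective.

The $L_\mu$ with $\mu\neq\emptyset$ span the augmentation ideal of the enveloping algebra of the $L_n$, $n>0$. If all $\pi L_\mu v$ with $\mu\ne\emptyset$ vanish, then $\Phi(L_nv)=0$, and hence $L_nv=0$ for all $n>0$. The converse is obvious. So $\pi$ maps $\mathcal P_\lambda$ bijectively onto the part of $\mathcal R$ with oscillator number $N(\lambda)$.

The joint kernel of the $\delta(n)$, $n>0$, is $\mathcal K=\mathcal S^\perp\otimes\mathbb C[t]$, and it is stable under the $L_n$, $n>0$. The same argument applied to $\mathcal K$ shows that $\pi$ maps $\mathcal T_\lambda$ bijectively onto the part of $\mathcal S^\perp$ with oscillator number $N(\lambda)$. This map is an isometry, since $t_n\mathcal K$ is orthogonal to $\mathcal K$.

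Finally, if $\omega\lambda=\lambda$, then $\omega$ fixes $\delta'$ as well as $\delta$, so $\pi$ commutes with $U_\omega$. Taking traces on $\mathcal S^\perp$ and $\mathcal R$ gives the asserted formulas.

We also need complete reducibility. In one coset of $Q$ there are finitely many dominant weights modulo $\mathbb Z\delta$, and the condition $N\ge0$ bounds their $\delta$-components from above. Every weight of positive level lies below its dominant Weyl conjugate. So the part of $\mathcal P$ belonging to one coset is an integrable module in category $\mathcal O$. By [18, Thm. 10.7], both $\mathcal P$ and $\mathcal T$ are direct sums of modules $\mathcal H_\Lambda$.

## 6 The universal vertex operators

We can now state the extension of the main result of [1].

> **Let $\mathfrak g$ be any affine Kac–Moody algebra.**
>
> **(a)** For every tachyonic $\Lambda\in P_+$, the state $v_\Lambda=|\Lambda\rangle$ generates a copy of $\mathcal H_\Lambda$ in $\mathcal T$. The operators $U_\omega$ form a unitary representation of $\Gamma$ on $\mathcal T$, and restrict on each of these copies to $\pm\tau_\omega$. At a fixed point the sign is $s_\omega(\Lambda)$, given by (4.3). It is $+1$ if $\omega$ has no flipped orbit.
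>
> **(b)** Any operator on $\mathcal F$ that satisfies (4.2) and intertwines $x(n)$ with $(\omega x)(n)$ differs from $U_\omega$ only by a scalar on each coset of $Q$.
>
> **(c)** Let $\mathfrak g$ be untwisted. In the cases (4.5), rescale the $U_J$ by the signs on cosets of $Q$ given below. Then $J\mapsto U_J$ is a unitary representation of $\Gamma_{\rm sc}$, and the signs of the $v_\Lambda$ can be chosen so that
> $$U_J|_{\mathcal H_\Lambda}=\tau_J$$
> for all simple currents $J$, all levels and all tachyonic $\Lambda\in P_+$, fixed points included.

To prove (a), note that $|\Lambda\rangle$ spans $\mathcal T_\Lambda$. It is annihilated by every $e_i$, because

$$N(\Lambda+\alpha_i)=-\Lambda\cdot\alpha_i-1/d_i<0 .$$

By complete reducibility it generates $\mathcal H_\Lambda$. The remaining assertions follow by comparing (4.1)–(4.3) with (1.1).

For (b), let $U'$ be such an operator. Then $U_\omega^{-1}U'$ commutes with all $x(n)$, so it is a scalar $\varphi(\lambda)$ on each $\mathcal F_\lambda$. It also commutes with $e_i$. It therefore suffices to show that $e_i\mathcal F_\lambda\ne0$, since this forces $\varphi(\lambda+\alpha_i)=\varphi(\lambda)$.

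Every mode of $Y_i^+$ other than $e_i$ is a multiple of some commutator $[\alpha_i(n),e_i]$. If $e_i$ vanished on $\mathcal F_\lambda$, all of $Y_i^+(z)$ would too. But the lowest coefficient of $Y_i^+(z)|\lambda\rangle$ is $\pm|\lambda+\alpha_i\rangle$. This proves (b).

For (c) it suffices to arrange that the stabilizer of each tachyonic $\Lambda$ acts trivially on $|\Lambda\rangle$. We can then choose one $\Lambda$ in each orbit and put $v_{J\Lambda}=U_Jv_\Lambda$. Outside the cases (4.5) the stabilizers act trivially by (a).

In the cases (4.5), let $J$ generate $\Gamma_{\rm sc}$. All its orbits on $I$ have even length. For $i\in O$ and any $J$-fixed integral weight $\mu$, it follows that

$$d\,\beta_O\cdot\mu=(d/d_i)\,|O|\,(\alpha_i^\vee\cdot\mu)\in2\mathbb Z .$$

Furthermore,

$$\tfrac d2\,\beta_O\cdot\beta_O=(d/d_i)\,\tfrac{|O|}2\,(\alpha_i^\vee\cdot\beta_O).$$

For an unflipped orbit $\alpha_i^\vee\cdot\beta_O=2$, so this number is even. For the flipped orbit all three factors equal 1. Expanding $N(\lambda)-N(\lambda+\beta)=\lambda\cdot\beta+\frac12\beta\cdot\beta$ in the basis $\beta_O$, we find for $J$-fixed $\lambda$ and $\beta\in Q^J$ that

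$$(-1)^{d(N(\lambda)-N(\lambda+\beta))}=\eta_J(\beta).\tag{6.1}$$

If a coset of $Q$ contains a $J$-fixed $\lambda$ with $dN(\lambda)\in\mathbb Z$, put $\varphi=s_J(\lambda)(-1)^{dN(\lambda)}$ on that coset. By (4.3) and (6.1), this does not depend on the choice of $\lambda$. On all other cosets put $\varphi=1$.

The function $\varphi$ is $J$-invariant, and $J$ has even order. So replacing $U_{J^m}$ by $\varphi^mU_{J^m}$ gives again a representation. For it we have

$$s_{J^{\pm1}}(\lambda)=(-1)^{dN(\lambda)}\qquad\text{whenever }J\lambda=\lambda\text{ and }dN(\lambda)\in\mathbb Z,\tag{6.2}$$

while $J^2$ has no flipped orbit and keeps the sign $+1$. All signs are thus $+1$ on tachyonic weights, which proves (c).

The restriction to simple currents in (c) cannot be dropped. Let $\omega$ exchange the nodes 1 and 2 of $A_2^{(1)}$, and let $\Lambda$ be tachyonic with Dynkin labels $(4,0,0)$. Then $\Lambda'=\Lambda+\alpha_1+\alpha_2-\alpha_0$ has labels $(0,2,2)$ and the same norm. By (4.3) and (b), every implementation of $\omega$ has opposite eigenvalues on $|\Lambda\rangle$ and $|\Lambda'\rangle$.

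## 7 Fixed points

We turn to the other copies of $\mathcal H_\Lambda$. Let $\Lambda\in P_+$ be tachyonic, and put $\ell=\delta\cdot\Lambda$ and $\Lambda_n=\Lambda-n\delta/\ell$, so that $N(\Lambda_n)=n$. Let $\mathcal M_\Lambda[n]$ be the space of vectors in $\mathcal T_{\Lambda_n}$ that are annihilated by all $e_i$, and let $\mathcal M_\Lambda=\bigoplus_n\mathcal M_\Lambda[n]$.

Complete reducibility gives the decomposition (1.2), in which the grading of $\mathcal M_\Lambda$ shifts the derivation. By (4.2), a symmetry $\omega$ that fixes $\Lambda$ acts on $\mathcal H_\Lambda\otimes\mathcal M_\Lambda$ as $\tau_\omega\otimes U_\omega|_{\mathcal M_\Lambda}$. The second factor is determined as follows.

> **For every affine $\mathfrak g$, every tachyonic $\Lambda\in P_+$ and every $\omega\in\Gamma$ with $\omega\Lambda=\Lambda$,**
> $$\operatorname{tr}(U_\omega|\mathcal M_\Lambda[n])=s_\omega(\Lambda_n)\,[q^n]\,B^\omega_\Lambda,\qquad B^\omega_\Lambda=\frac{\det(1-\omega q^{\Lambda+\rho}\,|\,\mathfrak n_-)}{\prod_{m>0}\det(1-q^m\omega\,|\,\bar V_m)},\tag{7.1}$$
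> where $m\in\frac1d\mathbb Z$. In particular,
> $$\sum_n\dim\mathcal M_\Lambda[n]\,q^n=\frac{\prod_{\alpha>0}(1-q^{(\Lambda+\rho)\cdot\alpha})^{\operatorname{mult}\alpha}}{\prod_{m>0}(1-q^m)^{\dim\bar V_m}} .\tag{7.2}$$
> For a simple current $J$ normalized as in (c), the graded trace on $\mathcal M_\Lambda$ is $B^J_\Lambda$ itself. The only exceptions are the generators in (4.5), for which $q^{1/d}$ is replaced by $-q^{1/d}$. For $\mathcal P$ in place of $\mathcal T$, the series $B^\omega_\Lambda$ is divided by $\prod_{m\ge1}(1-q^m)$, with $m$ integral.

To prove this, put $\mu=\Lambda_n$. For dominant $\nu\in\mu+Q$, let $M(\nu)$ be the space of vectors in $\mathcal T_\nu$ annihilated by all $e_i$. Summands with $\omega\nu\ne\nu$ are permuted by $U_\omega$ and do not contribute to traces. Hence

$$\sum_{\lambda\in\mu+Q^\omega}\operatorname{tr}(U_\omega|\mathcal T_\lambda)\,e^\lambda=\sum_{\nu\in(\mu+Q^\omega)\cap P_+}\operatorname{tr}(U_\omega|M(\nu))\,\chi^\omega_\nu .$$

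Multiply by $\Delta_\omega$, apply (2.4), and extract the coefficient of $e^\mu$. Both $\mu+\rho$ and $\nu+\rho$ are strictly dominant, so on the right only $\nu=\mu$ and $w=1$ contribute. This gives

$$\operatorname{tr}(U_\omega|\mathcal M_\Lambda[n])=\sum_{w\in W^\omega}\epsilon(w)\operatorname{tr}(U_\omega|\mathcal T_{\mu+\rho-w\rho}).\tag{7.3}$$

We evaluate each term by (5.2). By (4.3) and (4.4), all the signs $s_\omega(\mu+\rho-w\rho)$ equal $s_\omega(\mu)$. Since $\frac12(\rho-w\rho)^2=\rho\cdot(\rho-w\rho)$ and $\delta\cdot(\rho-w\rho)=0$, we also have

$$N(\mu+\rho-w\rho)=n-(\Lambda+\rho)\cdot(\rho-w\rho).$$

So (7.3) equals

$$s_\omega(\mu)\,[q^n]\Big(Z_\omega\sum_{w\in W^\omega}\epsilon(w)\,q^{(\Lambda+\rho)\cdot(\rho-w\rho)}\Big).$$

By (2.5) the sum is $D_\omega(\Lambda+\rho)$, which proves (7.1) and (7.2).

The rescaling in (c) is constant on cosets of $Q$, so it only replaces the signs by those in (6.2). This gives the statement about simple currents. The proof for $\mathcal P$ is the same, using the second trace formula of section 5.

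As an illustration, take $A_1^{(1)}$ at level $2j$ and the fixed point with labels $(j,j)$. Here $W^J$ is trivial and $J$ acts on $\bar V_m$ as $-1$. Therefore

$$B^1_\Lambda=\frac{\sum_{m\in\mathbb Z}(-1)^mq^{(j+1)m^2}}{\prod_{m\ge1}(1-q^m)}=1+q+\cdots,\qquad B^J_\Lambda=\prod_{m\ge1}\frac1{1+q^m}=1-q+\cdots .$$

At every even level, $U_J$ is thus $+\tau_J$ on the tachyonic copy of $\mathcal H_\Lambda$ and $-\tau_J$ on the first excited copy.

For a non-simply laced example, take the two level one weights of $G_2^{(1)}$. Formula (7.2) gives the two Rogers–Ramanujan products

$$\prod_{m\equiv\pm2\ (5)}(1-q^{m/3})^{-1}\qquad\text{and}\qquad\prod_{m\equiv\pm1\ (5)}(1-q^{m/3})^{-1},$$

the first of them for the vacuum module.

In the simply laced case the multiplicity spaces can be identified further. Let $\Omega_\Lambda\subseteq\mathcal H_\Lambda$ be the Lepowsky–Wilson vacuum space [20], the joint kernel of the positive part of the principal Heisenberg subalgebra. We grade it by principal depth.

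> **For simply laced $\mathfrak g$**, the representation of the stabilizer of $\Lambda$ on $\mathcal M_\Lambda[n]$ is isomorphic to its representation on $\Omega_\Lambda[n]$ by twining maps, tensored with the character $\omega\mapsto s_\omega(\Lambda_n)$.

To see this, specialize (2.4) and use

$$\rho\cdot\big(\Lambda+\rho-w(\Lambda+\rho)\big)=(\Lambda+\rho)\cdot(\rho-w^{-1}\rho).$$

It follows that the principally graded twining character of $\mathcal H_\Lambda$ is $D_\omega(\Lambda+\rho)/D_\omega(\rho)$.

Let $E=\sum_ie_i$. By Kostant's theorem on the cyclic element [18, Ch. 14], the quotient of $[\mathfrak g,\mathfrak g]$ by its centre is the direct sum of the kernel $\mathfrak s$ and the image $\mathfrak m$ of $\operatorname{ad}E$. Both are principally graded, $\mathfrak s_0=0$, and $\operatorname{ad}E$ maps $\mathfrak m_j$ bijectively onto $\mathfrak m_{j+1}$. Since $E$ is $\Gamma$-invariant, every $\mathfrak m_j$ is isomorphic to $\mathfrak m_0\cong\mathbb C\otimes\bar V_0$ as a $\Gamma$-module. Hence

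$$D_\omega(\rho)=\det(1-\omega q^\rho\,|\,\mathfrak s_-)\big/Z_\omega .$$

The factorization $\mathcal H_\Lambda\cong S(\mathfrak s_-)\otimes\Omega_\Lambda$ of [20] is equivariant. So the twining character of $\Omega_\Lambda$ is $D_\omega(\Lambda+\rho)Z_\omega=B^\omega_\Lambda$. Representations of a finite group with equal characters are isomorphic, and the claim follows from (7.1).

## 8 Outlook

We have realized all diagram symmetries of all affine Lie algebras by level-independent Lorentz transformations, and determined their action on every physical state at a fixed point.

One by-product is a bound on weight multiplicities. From $\mathcal H_\Lambda\subseteq\mathcal T$ and (5.2),

$$\dim(\mathcal H_\Lambda)_\lambda\le[q^{(\Lambda^2-\lambda^2)/2}]\,Z_1 .$$

This extends the simply laced bound of [8] to every affine algebra.

Two questions remain. The isomorphism between $\mathcal M_\Lambda$ and $\Omega_\Lambda$ was obtained by comparing characters, and it would be good to construct it with vertex operators. Also, hyperbolic Kac–Moody algebras are studied as subquotients of spaces of physical string states [21]. Formula (7.2) describes the affine content of the ambient space, but which of these copies belong to the hyperbolic algebra is not decided here.
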